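\documentclass[12pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title[The leading non-backtracking eigenvalue]{A short proof of concentration for the non-backtracking spectral radius of the configuration model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 05C80, 05C50}
\keywords{Non-backtracking matrix, configuration model, Perron eigenvector, breadth-first search}

\begin{document}

\begin{abstract}
Louvaris, Wise and Yehuda showed that, for a random graph with prescribed bounded degrees of at least two, the leading non-backtracking eigenvalue lies within $O(1/\log n)$ of
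\[
\frac{\E[P(P-1)]}{\E[P]},
\]
provided that the degree frequencies approach the distribution $P$ at a polynomial rate. We give a short elementary proof, which also makes the error polynomially small. A breadth-first search shows that the numbers of non-backtracking walks grow geometrically up to a square-root error. Averaging this estimate against a left Perron eigenvector locates the leading eigenvalue. No information on the other eigenvalues is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The non-backtracking matrix $B$ of a graph is indexed by its oriented edges, and the leading eigenvalue $\lambda_1$ of $B$ is the exponential growth rate of the number of walks that never undo their last step. Near a typical vertex, a sparse random graph resembles a branching process. One therefore expects $\lambda_1$ to be close to the mean number of children in that process. The difficulty is that $\lambda_1$ depends on arbitrarily long walks, whereas the resemblance holds only up to logarithmic distances.

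Bordenave, Lelarge and Massouli\'e \cite{BLM} confirmed this prediction for Erd\H{o}s--R\'enyi graphs and stochastic block models; see \cite{SM} for more general models with independent edges. For graphs with prescribed bounded degrees it is the main theorem of Louvaris, Wise and Yehuda \cite{LWY}, whose proof is the only earlier one we know. Following \cite{BLM} and \cite{Bor}, they show that a logarithmic power of $B$ is close to a matrix of rank one. This requires limit theorems for functionals of Galton--Watson trees, laws of large numbers for the same functionals on the graph, a high trace estimate for the remainder, and a perturbation theorem for non-normal matrices.

In this paper we replace these four steps by a use of the non-negativity of $B$. Let $Z_t(e)$ count the non-backtracking walks with $t$ edges whose first edge is $e$, and let $a$ be the predicted eigenvalue. A left Perron eigenvector, normalized to be a probability measure on oriented edges, gives $Z_t$ the mean $\lambda_1^{t-1}$. By concavity of the square root,
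\begin{equation}\label{eq:idea}
\begin{gathered}
|Z_{\ell+1}(e)-aZ_\ell(e)|\ \le\ L\sqrt{Z_\ell(e)}\quad\text{for all }e\\
\text{implies}\qquad |\lambda_1-a|\ \le\ L\,\lambda_1^{-(\ell-1)/2}.
\end{gathered}
\end{equation}
This bounds $\lambda_1$ from both sides, and it requires no description of the eigenvector. The hypothesis of \eqref{eq:idea} concerns only small balls, and we obtain it from Hoeffding's inequality and a union bound.

The ingredients have precedents. Pairing with a Perron eigenvector is the classical way to prove the Collatz--Wielandt bounds; see \cite[Ch.~8]{HJ}. That small balls contain at most one cycle is the familiar tangle-free property \cite{LS,BLM,Bor}, and the rigidity of non-backtracking walks in such balls is also used in \cite{BLM,Bor}. Growth estimates for spheres with square-root errors appear in \cite{Mas,BLM,LWY}, where they are one input to the matrix expansion. To know that the error in \eqref{eq:idea} is small we use a lower bound on $\lambda_1$ due to Alon, Hoory and Linial \cite{AHL}. Our contribution is the observation that the growth estimate, once extended to walks from \emph{every} edge, including those near short cycles, is enough to determine $\lambda_1$. The longer argument of \cite{LWY} also addresses the remaining eigenvalues, and ours does not.

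The only results we quote are the Perron--Frobenius theorem, Gelfand's formula, Hoeffding's inequality, and the fact that a configuration model with bounded degrees is simple with probability bounded away from zero.

\section{Motivation from geometric group theory}

The theorem of \cite{LWY} was first used to show that the growth rates of finitely generated subgroups of the free group $F_r$ are dense in $[1,2r-1]$. That application needs only some graph with degrees in $\{2,\dots,2r\}$ whose leading eigenvalue is near a given number. Tim\'ar \cite{Tim}, and Coulon, Louvaris, Wise and Yehuda \cite{CLWY}, construct such graphs directly by subdividing edges in a graph of large girth. These constructions bypass the theorem on random graphs and do not reprove it. Our subject is that theorem itself.

\section{Model and main result}

In this section we state the theorem and reduce it to two propositions, one probabilistic and one deterministic. Graphs are finite and simple, logarithms are natural, and the length of a walk is its number of edges.

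\begin{defn}[Non-backtracking matrix]
Let $\vec E$ be the set of oriented edges of a graph $G$. The matrix $B=B_G$ is indexed by $\vec E$ and has entries
\[
B_{(u,v),(z,w)}\ =\ \mathbf 1\{v=z\text{ and }w\ne u\}.
\]
Its spectral radius is denoted by $\lambda_1(B)$, and the all-ones vector by $\chi$.
\end{defn}

We use two facts that hold for every non-negative square matrix $B$, irreducible or not. By the Perron--Frobenius theorem \cite[Thm~8.3.1]{HJ}, there is a vector $\pi\ge0$ with $\langle\pi,\chi\rangle=1$ and $B^*\pi=\lambda_1(B)\pi$. By Gelfand's formula \cite[Cor~5.6.14]{HJ}, $\lambda_1(B)=\lim_{t\to\infty}\langle\chi,B^t\chi\rangle^{1/t}$.

\subsection{The model}

Fix an integer $k\ge3$. For each $n$, prescribe degrees $\deg(v)\in\{2,\dots,k\}$ on a set of $n$ vertices, with $N=\sum_v\deg(v)$ even. Let $n_i$ be the number of vertices of degree $i$.

\begin{defn}[Random graph with given degrees]
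The graph $\mathbf G_n$ is chosen uniformly among the graphs with the prescribed degrees.
\end{defn}

By symmetry, the law of $\lambda_1(B_{\mathbf G_n})$ depends only on the numbers $n_i$.

\begin{defn}[Configuration model]
Attach $\deg(v)$ half-edges to each vertex $v$. The multigraph $\tilde{\mathbf G}_n$ is obtained by joining the $N$ half-edges according to a uniform perfect matching.
\end{defn}

\begin{notation}
We write
\[
a\ =\ a_n\ =\ \frac1N\sum_v\deg(v)(\deg(v)-1),\qquad \xi(v)\ =\ \deg(v)-1-a .
\]
Thus $1\le a\le k-1$, $\ |\xi(v)|\le k$, and $\sum_v\deg(v)\xi(v)=0$.
\end{notation}

\subsection{Main result: the leading eigenvalue}

\begin{theorem}\label{thm:main}
Let $\varepsilon=1/(50k)$. With probability $1-O(n^{-1/5})$,
\begin{equation}\label{eq:main}
|\lambda_1(B_{\mathbf G_n})-a_n|\ \le\ n^{-\varepsilon}.
\end{equation}
In particular, suppose that $P$ is a probability distribution on $\{2,\dots,k\}$ and that, for some $C>0$ and $d\in(0,1]$ and all large $n$,
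\begin{equation}\label{eq:rate}
\Bigl|\frac{n_i}{n}-P(i)\Bigr|\ \le\ \frac{C}{n^d}\qquad(2\le i\le k).
\end{equation}
Let
\[
\alpha\ =\ \frac{\E[P(P-1)]}{\E[P]}\ =\ \frac{\sum_i i(i-1)P(i)}{\sum_i iP(i)}.
\]
Then for every $c>0$, with probability tending to $1$,
\begin{equation}\label{eq:LWY}
|\lambda_1(B_{\mathbf G_n})-\alpha|\ \le\ n^{-\varepsilon}+O(n^{-d})\ \le\ \frac1{c\log n}.
\end{equation}
\end{theorem}

The main theorem of \cite{LWY} is the bound $1/(c\log n)$ in \eqref{eq:LWY} for some $c>0$, with $k=k_{\max}$. The case $P(2)=1$, in which $\alpha=1$, is included above. Moreover, \eqref{eq:main} gives $\lambda_1(B_{\mathbf G_n})\to\alpha$ in probability whenever $n_i/n\to P(i)$ for each $i$, however slowly.

\subsection{Proof of Theorem~\ref{thm:main}}

A \emph{breadth-first order} from a vertex $v$ is a list $v_0=v,v_1,v_2,\dots$ of its component, built as follows. The listed vertices are processed in turn, and processing $v_i$ appends, in any order, those of its neighbours that are not yet listed. These are the \emph{children} of $v_i$. The edges from parents to children form the \emph{search tree}, in which depth equals distance from $v$ in the graph. An \emph{interval} is a set, possibly empty, of vertices that are consecutive in the list.

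\begin{obs}\label{obs:intervals}
The children of the vertices of an interval form an interval. By induction, the descendants of a vertex that lie exactly $j$ generations below it form an interval. In particular, the spheres about $v$ are intervals, and they are listed in order of increasing radius.
\end{obs}

\begin{defn}[Good vertices]
A vertex $v$ of a graph with the prescribed degrees is \emph{good} if, for some breadth-first order from $v$, the set $U=\{v_i: i\le n^{1/5}\}$ has the following properties.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} At most one edge with both endpoints in $U$ is not in the search tree.
\item\label{G2} Every interval $I\subseteq U$ satisfies $\bigl|\sum_{w\in I}\xi(w)\bigr|\le\sqrt{|I|}\,\log n$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:good}
With probability $1-O(n^{-1/5})$, every vertex of $\mathbf G_n$ is good.
\end{prop}

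This is proved in Section~\ref{sec:local}, and it is all that we use about the random graph.

\begin{prop}\label{prop:det}
Let $\log n\ge k$, let $G$ be a graph with the prescribed degrees in which every vertex is good, and let $\lambda=\lambda_1(B_G)$. If an integer $\ell\ge1$ satisfies
\begin{equation}\label{eq:ell}
\ell^3a^\ell\log^2n\ \le\ n^{1/5},
\end{equation}
then
\[
|\lambda-a|\ \le\ \frac{\sqrt{2k}\;\ell\log n}{\lambda^{(\ell-1)/2}}.
\]
\end{prop}

This is proved in Section~\ref{sec:walks}. To apply it we need a crude lower bound on $\lambda$. The argument for the next lemma is that of Alon, Hoory and Linial \cite{AHL}; see also \cite[Sec.~2.3]{EH}.

\begin{lemma}\label{lem:AHL}
Every graph $G$ with the prescribed degrees satisfies $\lambda_1(B_G)^k\ge a$.
\end{lemma}

\begin{proof}
For $e=(u,v)$ let $\psi(e)=\deg(v)-1$. Choose $e_0\in\vec E$ uniformly, and choose $e_{s+1}$ uniformly among the $\psi(e_s)$ non-backtracking continuations of $e_s$. An edge $(v,w)$ has $\deg(v)-1$ predecessors, each of which moves to it with probability $1/(\deg(v)-1)$. Hence every $e_s$ is uniform. A given walk $(e_0,\dots,e_t)$ has probability $1/(N\prod_{s<t}\psi(e_s))$, so Jensen's inequality gives
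\[
\langle\chi,B^t\chi\rangle\ =\ N\,\E\prod_{s<t}\psi(e_s)\ \ge\ N\exp\bigl(t\,\E\log\psi(e_0)\bigr).
\]
Now $\E\psi(e_0)=a$, and $\log x\ge(x-1)/k$ for $1\le x\le k$. By Gelfand's formula,
\[
\log\lambda_1(B_G)\ \ge\ \E\log\psi(e_0)\ \ge\ \frac{a-1}{k}\ \ge\ \frac{\log a}{k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Propositions~\ref{prop:good} and~\ref{prop:det}]
Let $n$ be large, suppose that every vertex of $\mathbf G_n$ is good, and put $\lambda=\lambda_1(B_{\mathbf G_n})$. By Lemma~\ref{lem:AHL}, both $a$ and $\lambda$ lie in $[1,\lambda^k]$. This proves \eqref{eq:main} if $\lambda^k\le1+n^{-\varepsilon}$.

Otherwise, let $\ell\ge2$ be the least integer with $\lambda^{k(\ell-1)}\ge n^{1/10}$. By minimality, $(1+n^{-\varepsilon})^{\ell-2}$ and $a^{\ell-2}$ are both less than $n^{1/10}$. Hence
\[
\ell\ \le\ n^\varepsilon\log n\qquad\text{and}\qquad a^\ell\ \le\ k^2n^{1/10}.
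\]
Since $3\varepsilon<1/10$, condition \eqref{eq:ell} holds. Also $\lambda^{(\ell-1)/2}\ge n^{1/(20k)}=n^{5\varepsilon/2}$, so Proposition~\ref{prop:det} yields
\[
|\lambda-a|\ \le\ \sqrt{2k}\;n^{-3\varepsilon/2}\log^2n\ \le\ n^{-\varepsilon}.
\]
This proves \eqref{eq:main}. Finally, $a_n$ is the quotient of $\sum_i i(i-1)n_i/n$ by $\sum_i in_i/n\ge2$. Thus \eqref{eq:rate} gives $|a_n-\alpha|=O(n^{-d})$, and \eqref{eq:LWY} follows.
\end{proof}

\section{Local analysis}\label{sec:local}

In this section we prove Proposition~\ref{prop:good}. We generate the configuration model from independent samples, in such a way that the breadth-first order is essentially the sequence of samples.

\subsection{Exploring the configuration model}

We use Hoeffding's inequality \cite[Thm~2]{Hoe} in the following form. If $X_1,\dots,X_r$ are independent, have mean zero, and take values in a real interval of length $k$, then $\Prob(|\sum_iX_i|>s)\le2\exp(-2s^2/(rk^2))$ for all $s>0$.

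\begin{lemma}\label{lem:explore}
Uniformly in the vertex $v$, the probability that $\tilde{\mathbf G}_n$ is simple and $v$ is not good is $O(n^{-6/5})$.
\end{lemma}

\begin{proof}
Let $y_1,y_2,\dots$ be independent uniform half-edges, let $x_i$ be the vertex of $y_i$, and let $x_0=v$. Call an index $i\ge1$ a \emph{repeat} if $x_i\in\{x_0,\dots,x_{i-1}\}$.

Start a list with $v$ and process the listed vertices in turn. While the current vertex has an unmatched half-edge $h$, read further terms of $(y_i)$, discarding them until one is unmatched and different from $h$. Match this term to $h$, and append its vertex to the list if it is new. When all listed vertices have been processed, match the remaining half-edges uniformly. Each partner is uniform among the available half-edges, so the result has the law of $\tilde{\mathbf G}_n$. If it is simple, the list is a breadth-first order from $v$.

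By induction, once $y_1,\dots,y_i$ have been read, the listed vertices are exactly $x_0,\dots,x_i$. Indeed, a term whose index is not a repeat belongs to an unlisted vertex, so it is accepted and creates a tree edge. A term whose index is a repeat is either discarded or creates a non-tree edge.

Let $n$ be large and $m=\lceil2kn^{1/5}\rceil$. Consider the following two events.
\begin{enumerate}[label=(\roman*)]
\item There is at most one repeat in $\{1,\dots,m\}$.
\item Every set $J\subseteq\{1,\dots,m\}$ of consecutive integers satisfies
\[
\Bigl|\sum_{i\in J}\xi(x_i)\Bigr|\ \le\ \tfrac13\sqrt{|J|}\,\log n.
\]
\end{enumerate}
Given the earlier terms, an index $i\le m$ is a repeat with probability at most $km/n$. So (i) fails with probability at most $m^2(km/n)^2=O(n^{-6/5})$. The variables $\xi(x_i)$, $i\ge1$, are independent with mean $\frac1N\sum_w\deg(w)\xi(w)=0$. By Hoeffding's inequality, (ii) fails with probability at most
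\[
2m^2\exp\Bigl(-\frac{2\log^2n}{9k^2}\Bigr)\ =\ O(n^{-6/5}).
\]

Suppose that (i) and (ii) hold and that the multigraph is simple. The vertices of $U$ are processed first, and this takes at most $k|U|\le m-1$ accepted terms. At most one of the first $m$ terms is discarded, so no later term is read until all of $U$ has been processed. Every edge meeting $U$ has been created by then, so (i) gives \ref{G1}.

Moreover, $U$ is an initial segment of the sequence $x_0,\dots,x_m$ with its repeat, if any, deleted. A non-empty interval $I\subseteq U$ therefore splits into at most three pieces: the vertex $x_0$, and two runs of consecutive terms of $x_1,\dots,x_m$. By (ii) and $|\xi(x_0)|\le k\le\frac13\log n$, the sum of $\xi$ over each piece has absolute value at most $\frac13\sqrt{|I|}\log n$. This gives \ref{G2}.
\end{proof}

\subsection{Conclusion: simple graphs}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
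Every simple graph with the prescribed degrees comes from exactly $\prod_v\deg(v)!$ matchings. Hence $\mathbf G_n$ has the law of $\tilde{\mathbf G}_n$ conditioned to be simple. By \cite[Thm~1.1]{Jan}, if $N\to\infty$ and $\sum_v\deg(v)^2=O(N)$, then
\[
\liminf_{n\to\infty}\Prob(\tilde{\mathbf G}_n\text{ is simple})\ >\ 0 .
\]
Both hypotheses hold because $2\le\deg(v)\le k$. Now sum the bound of Lemma~\ref{lem:explore} over the $n$ vertices and divide by $\Prob(\tilde{\mathbf G}_n\text{ is simple})$.
\end{proof}

\section{Counting non-backtracking walks}\label{sec:walks}

This section is deterministic. Let $G$ and $\ell$ be as in Proposition~\ref{prop:det}.

\subsection{Path analysis}

Fix a vertex $v$ and a breadth-first order from $v$ for which $U$ satisfies \ref{G1} and \ref{G2}. We first check that walks of length $\ell$ from $v$ cannot leave $U$.

\begin{lemma}\label{lem:ball}
The ball of radius $\ell$ about $v$ is contained in $U$.
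\end{lemma}

\begin{proof}
Let $s_t$ be the size of the sphere of radius $t$. We show by induction on $1\le t\le\ell$ that $s_t\le t^2a^t\log^2n$ and that the ball of radius $t$ lies in $U$. First, $s_1\le k\le\log^2n$. If the bound holds for $s_1,\dots,s_t$, then $s_1+\dots+s_t\le n^{1/5}$ by \eqref{eq:ell}, so the ball of radius $t$ lies in $U$. The sphere of radius $t$ is then an interval in $U$, and each of its vertices $w$ has at most $\deg(w)-1=a+\xi(w)$ children. By \ref{G2} and $a\ge1$,
\[
s_{t+1}\ \le\ as_t+\sqrt{s_t}\,\log n\ \le\ a\bigl(\sqrt{s_t}+\log n\bigr)^2\ \le\ (t+1)^2a^{t+1}\log^2n.\qedhere
\]
\end{proof}

If $U$ spans a tree, then the endpoints of the non-backtracking walks of length $\ell$ from $v$ with a given first edge form one interval. The next lemma shows that a cycle only raises the number of intervals to $O(\ell^2)$.

\begin{lemma}\label{lem:classes}
The non-backtracking walks of length $\ell$ from $v$ can be partitioned into at most $2k\ell^2$ classes with the following property. The walks in a class have the same first edge, and their endpoints are distinct and form an interval contained in $U$.
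\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ball}, all these walks lie in the subgraph $H$ induced on $U$. By \ref{G1}, $H$ has at most one non-tree edge. If there is one, let $K$ be the union of this edge with the tree paths from $v$ to its two endpoints. Then $K$ is a cycle joined to $v$ by a path, possibly of length zero. If there is none, let $K$ be the single vertex $v$. In both cases $K$ contains the tree path from $v$ to each of its vertices.

The \emph{stem} of a walk is its initial segment up to and including its first edge not in $K$, or the whole walk if there is no such edge. Two walks are in the same class if they have the same stem. In particular, they then have the same first edge.

A walk that stays in $K$ is alone in its class. Consider any other stem, and let $s$ be its length. Its last edge is a tree edge that starts at a vertex of $K$ and is not in $K$. It therefore leads from a parent to a child $w\notin K$. No descendant of $w$ is in $K$, so neither $w$ nor any of its descendants meets a non-tree edge of $H$. Having reached $w$ from its parent, a non-backtracking walk in $H$ can thus only descend the tree. Conversely, every descending path of length $\ell-s$ from $w$ extends the stem to a walk in the class. So the endpoints of the class are the descendants of $w$ that lie $\ell-s$ generations below it, each occurring once. They form an interval by Observation~\ref{obs:intervals}.

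It remains to count the stems. A non-backtracking walk in $K$ from $v$ follows the path to the cycle and then runs around the cycle in one direction. If it leaves the cycle, it goes back along the path and cannot continue past $v$. Such a walk is determined by its length, its number of steps on the cycle, and its direction around the cycle. Hence at most $2\ell^2$ of them have length less than $\ell$. Every stem is one of these followed by one more edge, so there are at most $2k\ell^2$ stems.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:det}}

Let $Z_t=B^{t-1}\chi$, so that $Z_t(e)$ is the number of non-backtracking walks of length $t$ with first edge $e$. Fix $e\in\vec E$ and apply Lemma~\ref{lem:classes} at its initial vertex. Let $I_1,\dots,I_q$ be the intervals of endpoints of the classes with first edge $e$. These intervals may overlap, but $\sum_j|I_j|=Z_\ell(e)$ and $q\le2k\ell^2$.

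A walk ending at $w$ has $\deg(w)-1=a+\xi(w)$ non-backtracking extensions by one edge. By \ref{G2} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:pointwise}
\begin{split}
|Z_{\ell+1}(e)-aZ_\ell(e)|\ &=\ \Bigl|\sum_{j=1}^q\sum_{w\in I_j}\xi(w)\Bigr|\\
&\le\ \log n\sum_{j=1}^q\sqrt{|I_j|}\ \le\ L\sqrt{Z_\ell(e)},
\end{split}
\end{equation}
where $L=\sqrt{2k}\;\ell\log n$.

Take $\pi\ge0$ with $\sum_e\pi_e=1$ and $B^*\pi=\lambda\pi$. Then $\langle\pi,Z_t\rangle=\lambda^{t-1}$ for every $t\ge1$. Averaging \eqref{eq:pointwise} against $\pi$ and using Jensen's inequality gives
\[
\lambda^{\ell-1}|\lambda-a|\ =\ \bigl|\langle\pi,Z_{\ell+1}-aZ_\ell\rangle\bigr|\ \le\ L\sum_e\pi_e\sqrt{Z_\ell(e)}\ \le\ L\,\lambda^{(\ell-1)/2}.
\]
Since $\lambda\ge1$ by Lemma~\ref{lem:AHL}, we may divide by $\lambda^{\ell-1}$. This proves the proposition and completes the proof of Theorem~\ref{thm:main}. \qed

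\subsection{Open problems}

The argument leaves two questions unanswered.

\begin{problem}
The exponent $1/(50k)$ in \eqref{eq:main} was chosen for convenience. When $P$ is not a point mass, what is the true order of $\lambda_1(B_{\mathbf G_n})-a_n$?
\end{problem}

\begin{problem}
The averaging step applies only to an eigenvalue with a non-negative eigenvector. When $\alpha>1$, is there a comparably short proof that all other eigenvalues have modulus at most $\sqrt\alpha+o(1)$?
\end{problem}

\end{document}
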